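\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\Hn}{\mathbb{H}^{n+1}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\pinf}{\partial_\infty}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Nor}{Nor}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}
\title{The Alexandrov problem in negatively curved manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
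\keywords{Alexandrov problem, Gauss curvature measure, Hadamard manifold, Hyperbolic space}
\subjclass[2020]{53C45, 52A55, 35J96}

\begin{abstract}
We prescribe the Gauss curvature measure of a convex set, bounded or not, in an arbitrary Hadamard manifold of pinched negative curvature. For the radial projection from a point, the conditions that are necessary in hyperbolic space turn out to be sufficient in every such manifold. For the projection from the convex hull of the ideal boundary, a Radon measure occurs if and only if each of its atoms is smaller than the area of a hemisphere. This solves the existence problem in all convex cocompact manifolds of negative curvature. For bounded sets and smooth positive data we obtain smooth solutions, also in all symmetric spaces of noncompact type. We prove uniqueness for the radial problem in $\Hn$ and in convex cocompact hyperbolic manifolds, and show that uniqueness fails in variable curvature.
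\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}
The Alexandrov problem asks which measures on $\Sn$ are obtained by projecting radially the Gauss curvature of a convex body. Write $\sigma$ for the standard measure on $\Sn$. For a smooth body in $\mathbb{R}^{n+1}$ with radial function $\rho$ and a measure $f\sigma$, the problem is the Monge--Amp\`ere equation
\[
K=\frac{f}{\rho^{n-1}\sqrt{\rho^2+|\nabla\rho|^2}}\quad\text{on }\Sn .
\]
Alexandrov \cite{Al} characterized the measures that occur. Regularity is due to Pogorelov \cite{Po} and Oliker \cite{Ol83}. See \cite{Ol07,Be} for proofs by mass transport and \cite{GLM,GLL} for the other curvature measures.

In hyperbolic space the equation becomes
\begin{equation}\label{hyp}
K=\frac{f}{\sinh^{n-1}\rho\,\sqrt{\sinh^2\rho+|\nabla\rho|^2}}\quad\text{on }\Sn .
\end{equation}
After the work of Oliker \cite{Ol83}, Yang \cite{Ya} solved \eqref{hyp} when $\inf f>1$. Li and Zhang \cite{LZ} used a curvature flow to solve it for positive even $f$ with $\int f\,d\sigma>|\Sn|$. The most general result is that of Bertrand and Castillon \cite{BC}, who characterized the curvature measures of compact convex bodies in $\Hn$ and proved that the measure determines the body.

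The problem makes sense in any Hadamard manifold $X^{n+1}$, that is, any complete simply connected manifold of nonpositive sectional curvature. If $j(\theta,\rho)\,d\sigma\,d\rho$ is the volume element in polar coordinates about a point $o$ and $\nu$ is the outward unit normal, it reads
\begin{equation}\label{eq}
K=\frac{f(\theta)}{j(\theta,\rho)}\ip{\partial_\rho}{\nu}.
\end{equation}
The methods of \cite{BC,LZ} rest on polar duality, Crofton formulas or the Klein model, none of which is available here. Moreover, convex hulls of finite sets are in general nothing like polytopes \cite{LP}, and the total curvature is not monotone under inclusion \cite{De}. In this paper we show that the existence theory nevertheless survives in full, and that it extends to unbounded sets.

By a \emph{convex set} we always mean a nonempty closed convex set. We call $X$ \emph{pinched} if $-b^2\le\sec\le-1$ for some $b\geq1$. Every convex set $\Om\subset X$ has a Gauss curvature measure $\K_\Om$, which is $K\,dA$ when $\partial\Om$ is smooth (see Section \ref{sec:2}). Identify the ideal boundary $\pinf X$ with the unit sphere $\Sn\subset T_oX$. If $o$ is an interior point of $\Om$ and $\pinf\Om=\Lambda$, radial projection of $\K_\Om$ gives a Radon measure $\mu_\Om$ on $\Sn\setminus\Lambda$. A set $\omega\subset\Sn$, possibly empty, is called \emph{convex} if it is the trace of a closed convex cone. Its polar set is $\omega^*=\{a\in\Sn:\ip{a}{\theta}\le0\text{ for all }\theta\in\omega\}$.

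\begin{thm}\label{thm1}
Let $X^{n+1}$, $n\ge1$, be a pinched Hadamard manifold, $o\in X$, and let $\Lambda\subsetneq\Sn$ be closed, possibly empty. Let $\mu$ be a Radon measure on $\Sn\setminus\Lambda$ such that
\begin{align}
\mu(\{\theta\})&<\tfrac12|\Sn|&&\text{for every }\theta,\tag{V}\label{V}\\
\mu(\Sn\setminus\omega)&>\sigma(\omega^*)&&\text{for every convex $\omega$ with }\Lambda\subset\omega\ne\Sn.\tag{A}\label{A}
\end{align}
Then there is a convex set $\Om$ with $o\in\operatorname{int}\Om$, $\pinf\Om=\Lambda$ and $\mu_\Om=\mu$.
\end{thm}

\begin{rem}
When $\Lambda=\emptyset$ the set $\Om$ is compact, and the choice $\omega=\emptyset$ in \eqref{A} gives $\mu(\Sn)>|\Sn|$. The hypotheses are then exactly those of \cite{BC}. They do not involve the metric, and by Theorem \ref{thm4} no weaker hypotheses of this kind are possible. The lower curvature bound cannot be dropped either. Ancona \cite{Anc} constructed a manifold with $\sec\le-1$ and an ideal point all of whose neighbourhoods have the whole manifold as convex hull.
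\end{rem}

For unbounded sets there is also a projection that needs no base point. Suppose that the closed set $\Lambda\subset\pinf X$ has at least two points, and let $\hull\Lambda$ be its convex hull. Each point outside $\hull\Lambda$ lies on a unique ray normal to $\hull\Lambda$. For a convex set with $\pinf\Om=\Lambda$, we push $\K_\Om$ to the endpoints of these rays and denote the resulting measure on $\pinf X\setminus\Lambda$ by $\hat\mu_\Om$. In this form the existence problem has a complete answer.

\begin{thm}\label{thm2}
Let $X^{n+1}$ be a pinched Hadamard manifold and let $\Lambda\subsetneq\pinf X$ be closed with at least two points. A Radon measure $\mu$ on $\pinf X\setminus\Lambda$ equals $\hat\mu_\Om$ for some convex set $\Om$ with $\pinf\Om=\Lambda$ if and only if it satisfies \eqref{V}. If a discrete group $\Gamma$ of isometries preserves $\Lambda$ and $\mu$, then $\Om$ can be chosen $\Gamma$-invariant.
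\end{thm}

For smooth data, negative Ricci curvature is enough. The next theorem applies to all pinched manifolds and to all symmetric spaces of noncompact type.

\begin{thm}\label{thm3}
Let $X^{n+1}$ be a Hadamard manifold with $\sec\ge-b^2$ and $\Ric\le-c<0$, and let $o\in X$. Let $f$ be a smooth positive function on $\Sn$ such that $f\sigma$ satisfies \eqref{A} with $\Lambda=\emptyset$. Then \eqref{eq} is solved by a smooth, closed, uniformly convex hypersurface enclosing $o$.
\end{thm}

\begin{rem}
Condition \eqref{A} holds if $\inf f>1$, since $\omega^*\subset\Sn\setminus\omega$. It also holds if $f$ is even and $\int f\,d\sigma>|\Sn|$, since $\omega$ and $\omega^*$ lie in hemispheres when $\emptyset\ne\omega\ne\Sn$. Thus the existence results of \cite{Ya,LZ} for \eqref{hyp} hold in all these manifolds, with no symmetry assumption on the metric.
\end{rem}

In constant curvature we obtain a classification of convex sets.

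\begin{thm}\label{thm4}
Let $X=\Hn$.
\begin{itemize}
\item[(i)] For every closed $\Lambda\subsetneq\Sn$, the map $\Om\mapsto\mu_\Om$ is a bijection from the convex sets with $o\in\operatorname{int}\Om$ and $\pinf\Om=\Lambda$ onto the Radon measures on $\Sn\setminus\Lambda$ that satisfy \eqref{V} and \eqref{A}.
\item[(ii)] If the group $\Gamma$ in Theorem \ref{thm2} is torsion-free and $(\pinf X\setminus\Lambda)/\Gamma$ is compact, then the $\Gamma$-invariant solution is unique.
\end{itemize}
\end{thm}

Taking for $\Lambda$ the limit set of $\Gamma$ in Theorems \ref{thm2} and \ref{thm4} gives the following.

\begin{cor}
Let $M=X/\Gamma$ be a noncompact convex cocompact manifold with $X$ pinched and $\Gamma$ nontrivial. The Gauss curvature measures of compact totally convex subsets of $M$, projected to the boundary at infinity of $M$, are exactly the finite measures satisfying \eqref{V}. If $M$ is hyperbolic, the measure determines the subset.
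\end{cor}

Unlike existence, uniqueness does not extend to variable curvature.

\begin{thm}\label{thm5}
There are a pinched Hadamard $3$-manifold, a point $o$, and two different smooth, closed, uniformly convex surfaces enclosing $o$ which solve \eqref{eq} with the same $f$.
\end{thm}

Like Alexandrov, we approximate $\mu$ by discrete measures. As is pointed out in \cite{BC}, the obstacle to this scheme, already in $\Hn$, is that without dilations the approximate solutions may escape to infinity. Our main tool against this is the local $C^0$ estimate of Proposition \ref{height}, which holds up to the sharp threshold $\frac12|\Sn|$. It combines an Alexandrov--Bakelman--Pucci inequality on the normal bundle with an explicit convex function that replaces the cone over a convex set.

The rest of the paper is arranged as follows. Section \ref{sec:2} collects the properties of $\K_\Om$. Section \ref{sec:3} contains the $C^0$ estimate, from which Theorems \ref{thm1} and \ref{thm2} are deduced in Section \ref{sec:4}. Theorems \ref{thm3}, \ref{thm4} and \ref{thm5} are proved in Sections \ref{sec:5}, \ref{sec:6} and \ref{sec:7}.

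\section{Preliminaries}\label{sec:2}
\subsection{The Gauss curvature measure}
Let $\Om$ be a convex set in a Hadamard manifold $X$. Its distance function $d_\Om$ is convex, and it is locally semiconcave on $X\setminus\Om$. Hence it is locally $C^{1,1}$ there, with bounds depending only on $X$ and on the distance to $\Om$ (see \cite{Wa,GS}). The unit normal bundle
\[
\Nor\Om=\{(x,\nu):x\in\Om,\ |\nu|=1,\ \ip{\nu}{\exp_x^{-1}y}\le0\text{ for all }y\in\Om\}
\]
is the image under the geodesic flow of the graph of $\nabla d_\Om$ over $\{d_\Om=s\}$, for any $s>0$. It is therefore an $n$-dimensional Lipschitz submanifold of the unit tangent bundle, which we endow with the Sasaki metric.

Call $(x,\nu)\in\Nor\Om$ \emph{regular} if $\nabla d_\Om$ is differentiable at $\exp_x(s\nu)$ for one, and hence every, $s>0$. Almost every point is regular. Split tangent vectors into horizontal and vertical parts $(\xi,\zeta)$. The tangent space at a regular point is the limit as $s\to0$ of the graphs of the nonnegative symmetric shape operators of $\{d_\Om=s\}$. It thus has a basis
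\begin{equation}\label{basis}
(\cos\alpha_i\,e_i,\ \sin\alpha_i\,e_i),\qquad \alpha_i\in[0,\pi/2],
\end{equation}
where $e_1,\dots,e_n$ is an orthonormal basis of $\nu^\perp$. The numbers $\kappa_i=\tan\alpha_i\in[0,\infty]$ are the principal curvatures. For a Borel set $E\subset X$ put
\[
\K_\Om(E)=\int_{\{(x,\nu)\in\Nor\Om:\ x\in E\}}\ \prod_i\sin\alpha_i\;d\mathcal H^n .
\]
This is $\int_{E\cap\partial\Om}K\,dA$ when $\partial\Om$ is smooth, and $\K_\Om(\{x\})$ is the spherical measure of the set of unit normals at $x$.

We write $\Om_j\to\Om$ if $d_{\Om_j}\to d_\Om$ locally uniformly. Convex sets containing a fixed point form a compact family for this convergence. The next lemma is standard; compare \cite{Gh} for (iii).

\begin{lem}\label{basic}
\begin{itemize}
\item[(i)] If two convex sets coincide in an open set, so do their curvature measures.
\item[(ii)] If $\Om'\subset\Om$, then $\K_{\Om'}(E)\ge\K_\Om(E)$ for all Borel sets $E\subset\Om'$.
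\item[(iii)] If $\Om_j\to\Om$, then $\int\varphi\,d\K_{\Om_j}\to\int\varphi\,d\K_\Om$ for all $\varphi\in C_c(X)$.
\end{itemize}
\end{lem}
\begin{proof}
The normals at $x$ depend only on the germ of $\Om$ at $x$, which gives (i). In (ii), the part of $\Nor\Om$ above $\Om'$ lies in $\Nor\Om'$, and the two tangent spaces agree almost everywhere on it.

For (iii), $\int\varphi\,d\K_\Om$ is the integral over $\Nor\Om$ of the $n$-form $\varphi\det(\nu,\zeta_1,\dots,\zeta_n)$. Here $\Nor\Om$ is oriented through the hypersurfaces $\{d_\Om=s\}$; the determinant is nonnegative on each of them, hence also for $s=0$. By the uniform $C^{1,1}$ bounds, $\Nor\Om_j$ has local parametrizations which converge uniformly, with bounded Lipschitz constants, to those of $\Nor\Om$. The minors of their differentials then converge weakly, and (iii) follows.
\end{proof}

\begin{lem}\label{touch}
Let $(x,\nu)$ be regular. Let $w$ be a smooth function such that $w|_\Om$ has a local maximum at $x$ and $\nabla w(x)=c\nu$, $c>0$. Then $\Hess w(\xi,\xi)\le c\ip{\xi}{\zeta}$ for every $(\xi,\zeta)$ tangent to $\Nor\Om$ at $(x,\nu)$.
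\end{lem}
\begin{proof}
Take a Lipschitz curve $(x(t),\nu(t))$ in $\Nor\Om$ with velocity $(\xi,\zeta)$ at $t=0$. By the definition of a normal, $\ip{\nu}{x'}=0$ almost everywhere. Hence $(w\circ x)'=\ip{\nabla w-c\nu}{x'}$, and in local coordinates $\nabla w-c\nu=t(\nabla_\xi\nabla w-c\zeta)+o(t)$. Integration by parts gives
\[
w(x(t))-w(x)=\tfrac12t^2\big(\Hess w(\xi,\xi)-c\ip{\xi}{\zeta}\big)+o(t^2),
\]
and the left side is nonpositive.
\end{proof}

\subsection{Convex hulls}
\begin{lem}\label{cut}
Let $\Om$ have more than one point. For $\K_\Om$-almost every $x$ and every neighbourhood $B$ of $x$, there is a convex set $\Om'\subset\Om$ with $x\notin\Om'$ such that $\Om\setminus\Om'$ is relatively compact in $B$.
\end{lem}
\begin{proof}
We may assume that there is a regular $(x,\nu)$ with all $\alpha_i>0$. Let $(y^\perp,h)$ be Fermi coordinates for the hypersurface $\exp_x(\nu^\perp)$, centred at $x$, where $h$ is the signed distance and $\nabla h(x)=\nu$. Then $\Hess h(x)=0$. On the other hand, the principal curvatures of $\{d_\Om=s\}$ at $z=\exp_x(s\nu)$ stay bounded away from zero as $s\to0$.

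Fix a small $s$. Then $d_\Om-h$ vanishes to first order at $z$, and its Hessian at $z$ is a positive definite form in $y^\perp$. For $y=(y^\perp,h)\in\Om$ near $x$ we have $d_\Om(y^\perp,h+s)\le s$. Therefore
\[
-h(y)\ge(d_\Om-h)(y^\perp,h+s)\ge c|y^\perp|^2-o(|y^\perp|^2+h^2).
\]
It follows that $h+2c_1d(x,\cdot)^2\le0$ on $\Om\cap\overline B_r(x)$ for some $c_1>0$ and all small $r$.

For small $r$ the function $w=h+c_1d(x,\cdot)^2$ is convex on $\overline B_r(x)\subset B$, and $w\le-c_1r^2$ on $\Om\cap\partial B_r(x)$. Extend $\max(w,-c_1r^2/2)$ to $\Om$ by the constant $-c_1r^2/2$. The extension is locally convex, hence convex. Let $\Om'$ be the set where it equals $-c_1r^2/2$.
\end{proof}

For $Q\subset X\cup\pinf X$, let $\hull Q$ be the smallest convex set whose closure in $X\cup\pinf X$ contains $Q$. Neighbourhoods of convex sets are convex, so the map $Q\mapsto\hull Q$ does not increase the Hausdorff distance between subsets of $X$. Lemma \ref{cut} has the following immediate consequence. For hulls of closed hypersurfaces it goes back to Kleiner \cite{Kl} and Ghomi--Spruck \cite{GS}.

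\begin{cor}\label{hull}
If $Q$ is closed, then $\K_{\hull Q}(X\setminus Q)=0$. For any convex set $\Om$, the interior points of geodesic segments in $\Om$ form a $\K_\Om$-null set.
\end{cor}

\subsection{Pinched manifolds}\label{pinched}
Let $X$ be pinched. We shall use the following theorem of Anderson \cite{And}, in the form given by Bowditch \cite[\S2.5]{Bo}. If $Q\subset X\cup\pinf X$ is closed and has at least two points, then
\begin{equation}\label{anderson}
\pinf\hull Q=Q\cap\pinf X .
\end{equation}

Let $C$ be a convex set. The nearest point projection to $C$ extends continuously to $\pinf X\setminus\pinf C$, and the endpoints of the normal rays identify $\Nor C$ homeomorphically with $\pinf X\setminus\pinf C$; see \cite[\S2]{Bo}. We write $\gamma_\theta$ for the normal ray ending at $\theta$ and set $\pi(\gamma_\theta(t))=\theta$ for $t>0$.

A convex set $\Om\supset C$ has the upper semicontinuous radial function $\rho_\Om(\theta)=\sup\{t:\gamma_\theta(t)\in\Om\}$, which is finite exactly when $\theta\notin\pinf\Om$. Thus $\pi_*\K_\Om$ is a Radon measure on $\pinf X\setminus\pinf\Om$. It is $\mu_\Om$ if $C=\{o\}$ and $\hat\mu_\Om$ if $C=\hull\Lambda$.

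Finally, Riccati comparison shows that the level sets $\{d_C=s\}$ have principal curvatures at least $\tanh s$. Hence, along every unit speed geodesic and in the sense of distributions,
\begin{equation}\label{sinh}
(\sinh d_C)''\ge\sinh d_C .
\end{equation}

\section{$C^0$ estimate}\label{sec:3}
In this section $X$ is pinched. We begin with an inequality of Alexandrov--Bakelman--Pucci type whose constant is almost Euclidean.

\begin{lem}\label{abp}
For $\eta\in(0,1)$ there is $r_0=r_0(n,b,\eta)\in(0,1]$ with the following property. Let $\Om$ be convex, $x_0\in\Om$ and $r\le r_0$. Let $G$ be the set of unit vectors $a\in T_{x_0}X$ such that
\[
\ip av<-\eta r^2\quad\text{whenever }|v|=r\text{ and }\exp_{x_0}v\in\Om .
\]
Then $\sigma(G)\le(1+\eta)\,\K_\Om(B_r(x_0))$.
\end{lem}
\begin{proof}
Let $E_0,\dots,E_n$ be an orthonormal basis at $x_0$. We use the almost linear functions of Jost and Karcher \cite{JK},
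\[
y_i=\frac{d(\cdot,\exp_{x_0}(-r_0E_i))^2-d(\cdot,\exp_{x_0}(r_0E_i))^2}{4r_0}.
\]
They satisfy $y_i(x_0)=0$ and $\nabla y_i(x_0)=E_i$. The eigenvalues of $\Hess(d^2/2)$ lie between $1$ and $1+b^2d^2/3$, so $|\Hess y_i|\le b^2r_0$ on $\overline B_{r_0}(x_0)$. Put $\tau=\sqrt{n+1}\,b^2r_0$, and for a unit vector $a=\sum a_iE_i$ let
\[
w_a=\sum a_iy_i+\tfrac{\tau}{2}\,d(x_0,\cdot)^2 .
\]
On $\overline B_{r_0}(x_0)$ this function is convex and $w_a(\exp_{x_0}v)\le\ip av+\tau|v|^2$. The affine map $a\mapsto\nabla w_a(x)$ differs from radial parallel transport by $O(\tau r_0)$. So we may fix $r_0$ such that $\tau\le\eta$ and, for each $x$ in this ball,
\[
\Psi_x(a)=\nabla w_a(x)/|\nabla w_a(x)|
\]
is a diffeomorphism of unit spheres with Jacobian at least $(1+\eta)^{-1}$. The map $\Theta(x,\nu)=\Psi_x^{-1}(\nu)$ is smooth.

If $a\in G$, then $w_a<0=w_a(x_0)$ on $\Om\cap\partial B_r(x_0)$. The maximum of $w_a$ on $\Om\cap\overline B_r(x_0)$ is therefore attained at a point $x$ of the open ball, and $(x,\Psi_x(a))\in\Nor\Om$. Thus $\Theta$ maps the set of all such contact pairs onto $G$.

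At a regular contact pair, let $S\ge0$ be the restriction of $\Hess w_a/|\nabla w_a|$ to $\nu^\perp$. Differentiating $\nu=\Psi_x(\Theta(x,\nu))$ gives
\[
d\Psi_x\big(d\Theta(\xi,\zeta)\big)=\zeta-S\xi .
\]
Let $I=\{i:\alpha_i<\pi/2\}$, and let $\kappa_I$ and $S_I$ be the $I\times I$ blocks of $\operatorname{diag}(\kappa_i)$ and $S$. In the basis \eqref{basis}, the map $(\xi,\zeta)\mapsto\zeta-S\xi$ has determinant $\det(\kappa_I-S_I)\prod_{i\in I}\cos\alpha_i$. Lemma \ref{touch} gives $0\le\kappa_I-S_I\le\kappa_I$. Hence the Jacobian of $\Theta|_{\Nor\Om}$ at this pair is at most $(1+\eta)\prod_i\sin\alpha_i$. The area formula completes the proof.
\end{proof}

\begin{cor}\label{far}
Let $E$ and $\Om$ be convex sets. Suppose that $d_E|_\Om$ attains its maximum at $x_0$ and that $d_E(x_0)\ge\eps>0$. Then $\K_\Om(B_r(x_0))\ge c\,r^n$ for all $r\le r_1$, where $c,r_1>0$ depend only on $n$, $b$ and $\eps$.
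\end{cor}
\begin{proof}
Let $d=d_E(x_0)$, $\nu=\nabla d_E(x_0)$, $\eta=\frac19\tanh\eps$ and $r\le r_0(n,b,\eta)$. If $|v|=r$ and $\exp_{x_0}v\in\Om$, then \eqref{sinh} gives
\[
\sinh d\ge\sinh d\cosh r+r^{-1}\ip\nu v\cosh d\sinh r .
\]
Hence $\ip\nu v\le-r\tanh d\tanh(r/2)\le-3\eta r^2$. So $G$ contains every unit vector $a$ with $|a-\nu|<\eta r$, and Lemma \ref{abp} applies.
\end{proof}

\begin{prop}\label{height}
For every $m<\frac12|\Sn|$ there are $\delta,L>0$, depending only on $n$, $b$ and $m$, with the following property. Let $D$ and $\Om$ be convex sets with $\Om\setminus D$ bounded, and let $\gamma$ be a geodesic ray starting in $D\cap\Om$. If
\[
\K_\Om(\gamma\setminus D)\le m,\qquad\K_\Om\big(X\setminus(D\cup\gamma)\big)\le\delta,
\]
then $d_D\le L$ on $\Om$.
\end{prop}
\begin{proof}
\emph{Step 1: a substitute for the cone.} If $\Om\cap\gamma\subset D$, put $E=D$ and $\ell=0$. Otherwise $\Om\cap\gamma$ is a segment whose far endpoint $p$ satisfies $\ell=d_D(p)>0$. In this case let $\psi(t)=\sinh t-t$ for $t\ge0$ and $\psi(t)=0$ for $t\le0$, and set
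\[
F=\sinh d_D-\psi(\ell-d_p),\qquad E=\{F\le\ell\},
\]
where $d_p=d(p,\cdot)$. The function $d_p$ is convex and $1$-Lipschitz, $\psi'\ge0$, and $d_D\ge\ell-d_p$. By \eqref{sinh}, along unit speed geodesics,
\[
F''\ge\sinh d_D-\psi''(\ell-d_p)\ge0 .
\]
So $E$ is convex. Since $F\le0$ on $D$, $F(p)=\ell$ and $\ell+\psi(\ell)=\sinh\ell$, in both cases
\begin{equation}\label{E}
D\cup(\Om\cap\gamma)\subset E\subset\{d_D\le\ell\}.
\end{equation}
Suppose that $\ell>0$ and let $\nu=\nabla d_D(p)$. The derivative of $F$ at $p$ in a direction $v'$ is $\cosh\ell\,\ip{\nu}{v'}+(\cosh\ell-1)|v'|$. Convexity of $F$ therefore gives
\begin{equation}\label{narrow}
\ip{\nu}{v'}\le-\Big(1-\frac1{\cosh\ell}\Big)|v'|\qquad\text{whenever }\exp_pv'\in E .
\end{equation}

\emph{Step 2: $\Om$ is close to $E$.} Given $\eps>0$, we claim that $d_E<\eps$ on $\Om$ if $\delta$ is small in terms of $n$, $b$ and $\eps$. Otherwise, since $\Om\setminus E$ is bounded, $d_E|_\Om$ has a maximum point $x_0$ with $d_E(x_0)\ge\eps$. By \eqref{E}, the ball $B_\eps(x_0)$ meets neither $D$ nor $\Om\cap\gamma$, so $\K_\Om(B_\eps(x_0))\le\delta$. For small $\delta$ this contradicts Corollary \ref{far}.

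\emph{Step 3: the bound on $\ell$.} Choose $\eta>0$ such that, for any unit vector $\nu$,
\[
\sigma\{a:\ip a\nu>2\eta\}>(1+\eta)(m+\eta).
\]
Put $r=r_0(n,b,\eta)$. Suppose that $\ell>0$, $|v|=r$ and $\exp_pv\in\Om$. The map $\exp_p^{-1}$ is $1$-Lipschitz, so by Step 2 there is $v'$ with $|v-v'|\le\eps$ and $\exp_pv'\in E$. By \eqref{narrow} we can fix $\eps$ and $L_0\ge1$, depending only on $\eta$ and $r$, such that $\ell\ge L_0$ forces $|v/r+\nu|\le\eta$. Now fix $\delta\le\eta$ as in Step 2.

If $\ell\ge L_0$, then every unit vector $a$ with $\ip a\nu>2\eta$ satisfies $\ip av<-\eta r\le-\eta r^2$ for all such $v$. Lemma \ref{abp} gives $\K_\Om(B_r(p))>m+\eta$. But $B_r(p)$ does not meet $D$, so its measure is at most $m+\delta$. Hence $\ell<L_0$, and $L=L_0+\eps$ has the required property.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec:4}
We first check that \eqref{V} is necessary. By Corollary \ref{hull}, the curvature carried by a ray $\gamma_\theta$ is the measure of the set of unit normals at the last point $p$ of $\Om\cap\gamma_\theta$. In both settings $\Om$ contains geodesics leaving $p$ in two different directions. So these normals lie in the intersection of two different hemispheres, and \eqref{V} holds.

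We prove the two existence statements together. Put $U=\pinf X\setminus\Lambda$. For Theorem \ref{thm1} let $C=\{o\}$, $\Gamma=\{1\}$ and $\Lambda_j=\{\gamma_\theta(j):\theta\in\Lambda\}$. For Theorem \ref{thm2} let $C=\hull\Lambda$ and $\Lambda_j=\emptyset$. The group $\Gamma$ acts properly on $U\subset\Nor C$.

\subsection{The discrete problem}
Choose $\Gamma$-invariant measures $\mu_j$, $j\geq2$, each carried by finitely many orbits in $U$, such that
\begin{equation}\label{approx}
\mu_j\to\mu\ \text{ vaguely on }U,\qquad\mu_j(\{\theta\})\to\mu(\{\theta\})\ \text{ for all }\theta\in U.
\end{equation}
To obtain them, work on $U/\Gamma$, keep the first $j$ atoms, and discretize the rest of the measure on an exhausting sequence of compact sets.

Fix $j$. Let $\theta_1,\dots,\theta_k$ represent the orbits and let $m_i=\mu_j(\{\theta_i\})$. For $t\in[1/j,j]^k$ put
\[
p_i=\gamma_{\theta_i}(t_i),\qquad\Om(t)=\hull\big(C\cup\Lambda_j\cup\Gamma\{p_1,\dots,p_k\}\big),\qquad a_i(t)=\K_{\Om(t)}(\{p_i\}).
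\]
The set $\Om(t)$ is $\Gamma$-invariant, lies in $\{d_C\le j\}$, and depends continuously on $t$. By Corollary \ref{hull}, its curvature in $\pi^{-1}(U)$ is carried by the orbits of the $p_i$.

Take $\varphi_i\in C_c(\pi^{-1}(U))$ equal to $1$ on $\gamma_{\theta_i}([1/j,j])$ and to $0$ on all other rays ending in the support of $\mu_j$. Then $a_i(t)=\int\varphi_i\,d\K_{\Om(t)}$, so $a_i$ is continuous by Lemma \ref{basic}. By Brouwer's theorem, the map $t\mapsto(t_i+m_i-a_i(t))_i$, followed by the nearest point projection to the cube $[1/j,j]^k$, has a fixed point. At this point
\begin{equation}\label{fix}
a_i\le m_i\ \text{ if }t_i>1/j,\qquad a_i\ge m_i\ \text{ if }t_i<j .
\end{equation}
Let $\Om_j$ be the corresponding set, and write $t_j(\theta)=t_i$ for $\theta\in\Gamma\theta_i$. After passing to a subsequence, $\Om_j\to\Om$, where $\Om\supset C$ is convex and $\Gamma$-invariant and $\pinf\Om\supset\Lambda$.

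\subsection{No curvature escapes to infinity}
Fix $\theta_0\in U$. By \eqref{V} we can choose $m$ with $\mu(\{\theta_0\})<m<\frac12|\Sn|$. Let $\delta$ and $L$ be given by Proposition \ref{height}. Choose a compact neighbourhood $V\subset U$ of $\theta_0$ with $\mu(V\setminus\{\theta_0\})<\delta$. By \eqref{approx}, for large $j$,
\[
\mu_j(\{\theta_0\})\le m,\qquad\mu_j(V\setminus\{\theta_0\})\le\delta .
\]
Let $D$ be the convex hull of the complement of $\pi^{-1}(\operatorname{int}V)\cap\{d_C>1\}$. By \eqref{anderson}, $\theta_0\notin\pinf D$. The set $\Om_j\setminus D$ is bounded, and the first inequality in \eqref{fix} applies to all the curvature outside $D$. Proposition \ref{height}, with $\gamma=\gamma_{\theta_0}$, gives $d_D\le L$ on $\Om_j$ for large $j$, and hence on $\Om$.

There is $R$ such that $d_D(\gamma_\theta(R))>L$ for all $\theta$ near $\theta_0$. We conclude that $\pinf\Om=\Lambda$, and that on each compact subset of $U$ the numbers $t_j(\theta)$ are bounded independently of $j$. In particular they are less than $j$ when $j$ is large.

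\subsection{No curvature collapses onto $C$}
Consider the measures
\[
\tilde\mu_j=\sum_\theta\mu_j(\{\theta\})\,\delta_{(\theta,t_j(\theta))}
\]
on $U\times[0,\infty)$, and the map $\Xi(\theta,t)=\gamma_\theta(t)$. By the bound just proved, a subsequence of $\tilde\mu_j$ converges vaguely to a measure $\tilde\mu$ whose projection to $U$ is $\mu$.

Let $Z\subset U$ be compact and $j$ large. By \eqref{fix}, $\Xi_*\tilde\mu_j\le\K_{\Om_j}$ on $\pi^{-1}(Z)$, with equality where $d_C>1/j$. Lemma \ref{basic}(iii) then gives $\Xi_*\tilde\mu\le\K_\Om$ on $X$, with equality on $\pi^{-1}(U)$. Denoting by $\mu_0$ the part of $\tilde\mu$ on $U\times\{0\}$, we obtain
\begin{equation}\label{defect}
\mu=\pi_*\K_\Om+\mu_0\ \text{ on }U,\qquad\mu_0(U)\le\K_\Om(C).
\end{equation}

\noindent\textbf{Proof of Theorem \ref{thm2}.} By Lemma \ref{basic}(ii) and Corollary \ref{hull}, $\K_\Om(C)\le\K_C(C)=0$. So $\mu_0=0$ and $\hat\mu_\Om=\mu$. \qed

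\medskip
\noindent\textbf{Proof of Theorem \ref{thm1}.} Suppose that $o\in\partial\Om$. The unit normals at $o$ form a nonempty convex subset of $\Sn$. Let $\omega\ne\Sn$ be its polar set. Then the set of normals is $\omega^*$, so $\K_\Om(\{o\})=\sigma(\omega^*)$. The rays with direction outside $\omega$ meet $\Om$ only at $o$. Hence $\Lambda\subset\omega$, and \eqref{defect} gives
\[
\mu(\Sn\setminus\omega)=\mu_0(\Sn\setminus\omega)\le\sigma(\omega^*).
\]
This contradicts \eqref{A}. Thus $o$ is an interior point, $\mu_0=0$ and $\mu_\Om=\mu$. \qed

\section{Proof of Theorem \ref{thm3}}\label{sec:5}
For a radial graph $\rho:\Sn\to(0,\infty)$, let $\mathcal G[\rho]=Kj/\ip{\partial_\rho}{\nu}$, so that \eqref{eq} reads $\mathcal G[\rho]=f$. This operator is elliptic on graphs with positive definite second fundamental form. Such graphs bound convex bodies, because closed, connected, locally convex subsets of $X$ are convex.

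Let $J$ be the Jacobi tensor along $\gamma_\theta$ with $J(0)=0$ and $J'(0)=I$. The sphere of radius $r$ has shape operator $A=J'J^{-1}$, and for it $\mathcal G$ equals $m(\theta,r)=\det J'(r)$. The Jacobi operator $R_\theta$ is nonpositive and $0<A\le b\coth(br)$, so
\begin{equation}\label{m}
\partial_r\log m=-\operatorname{tr}(R_\theta A^{-1})\ge\frac cb\tanh(br).
\end{equation}
Fix $R$ with $m(\cdot,R)\ge f$, and consider uniformly convex solutions of
\begin{equation}\label{homotopy}
\mathcal G[\rho]=f_t:=(1-t)f+t\,m(\cdot,R),\qquad0\le t\le1 .
\end{equation}
Put $\chi=\frac12d(o,\cdot)^2$ and $u=\ip{\nabla\chi}{\nu}$. Constants in this section are independent of $t$ and of the solution.

\subsection{$C^0$ and $C^1$ estimates}
\begin{lem}\label{c01}
There is $\delta>0$ such that $\delta\le\rho\le R$ and $u\ge\delta$. For $t=1$ the only solution is $\rho\equiv R$.
\end{lem}
\begin{proof}
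At a maximum of $\rho$, comparison with the tangent sphere gives $m(\theta,\rho)\le f_t(\theta)\le m(\theta,R)$. So $\rho\le R$ by \eqref{m}. For $t=1$ the same argument at a minimum gives $\rho\ge R$.

If $\rho$ had no positive lower bound, a sequence of solutions would converge to a convex set $\Om$ with $o\in\partial\Om$. Define $\omega$ as in the proof of Theorem \ref{thm1}. On each compact $Z\subset\Sn\setminus\omega$ the radial functions tend to zero uniformly. Since $f_t\ge f$, Lemma \ref{basic}(iii) yields $\int_Zf\,d\sigma\le\K_\Om(\{o\})=\sigma(\omega^*)$. This contradicts \eqref{A}.

Thus all solutions enclose a fixed ball about $o$. For a uniform $\delta>0$, this ball contains $\exp_x(-\nabla\chi+\delta\nu)$ for every $x$ on the hypersurface. By convexity $\ip{\nu}{-\nabla\chi+\delta\nu}\le0$, that is, $u\ge\delta$.
\end{proof}

\subsection{$C^2$ estimate}
The following argument is of Pogorelov type; compare \cite{Ge,GG}.

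\begin{lem}\label{c2}
The principal curvatures satisfy $1/C\le\kappa_i\le C$.
\end{lem}
\begin{proof}
Write \eqref{homotopy} as $\log\det h=g(x,\nu)$, where $h$ is the second fundamental form. By Lemma \ref{c01}, $g$ is bounded in $C^2$ on the relevant compact set. It therefore suffices to bound the largest curvature $\kappa_1$ from above. Consider a maximum point of
\[
Q=\log\kappa_1-A_1u+A_2\chi .
\]
Choose an orthonormal frame that diagonalizes $h$ at this point and is parallel along radial geodesics. We may replace $\kappa_1$ by $h_{11}$ and assume $\kappa_1\ge1$. Put $H=\sum\kappa_i$, $\T=\sum\kappa_i^{-1}$, $\beta_k=d_\nu g(e_k)$ and
\[
\mathcal L=\sum_i\kappa_i^{-1}\nabla_i\nabla_i-\sum_k\beta_k\nabla_k .
\]
The Codazzi, Gauss and Ricci identities give
\[
h_{ij;k}=h_{ik;j}+O(1),\qquad h_{11;ii}=h_{ii;11}+\kappa_1^2\kappa_i-\kappa_1\kappa_i^2+O(\kappa_1).
\]
Differentiating the equation once and twice, we find
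\begin{align*}
\sum_i\frac{h_{ii;k}}{\kappa_i}&=\beta_k\kappa_k+O(1),\\
\sum_i\frac{h_{ii;11}}{\kappa_i}&=\sum_{i,j}\frac{h_{ij;1}^2}{\kappa_i\kappa_j}+\sum_k\beta_kh_{11;k}+O(\kappa_1^2).
\end{align*}
We keep only the terms with $i=1$ or $j=1$ in the double sum. Since $n\kappa_1\ge H$,
\[
\mathcal L\log h_{11}\ge\sum_{i>1}\frac{2h_{1i;1}^2-h_{11;i}^2}{\kappa_1^2\kappa_i}-C(\kappa_1+\T)\ge-C'(\kappa_1+\T),
\]
where the last step uses $h_{1i;1}=h_{11;i}+O(1)$. Next,
\[
u_{;k}=\kappa_k\chi_{;k}+O(1),\qquad u_{;ii}=\sum_kh_{ii;k}\chi_{;k}-\kappa_i^2u+O(1+\kappa_i).
\]
The terms $\beta_k\kappa_k\chi_{;k}$ cancel in $\mathcal Lu$, which leaves $\mathcal Lu=-Hu+O(1+\T)$. Finally $\Hess\chi\ge1$ gives $\mathcal L\chi\ge\T-C$. At the maximum point we obtain
\[
0\ge\mathcal LQ\ge(A_1\delta-C)\kappa_1+(A_2-C-CA_1)\T-C(A_1+A_2).
\]
Choosing first $A_1$ and then $A_2$ large bounds $\kappa_1$.
\end{proof}

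\noindent\textbf{Proof of Theorem \ref{thm3}.} By Lemmas \ref{c01} and \ref{c2} and the Evans--Krylov and Schauder estimates, the solutions of \eqref{homotopy} are bounded in $C^{4,1/2}(\Sn)$. So they all lie in a bounded open set of uniformly convex graphs on whose closure $\mathcal G$ is elliptic. The degree \cite{Li} of $\mathcal G-f_t$ on this set is independent of $t$.

For $t=1$ the only zero is $\rho\equiv R$. The linearization there has the form $-a^{ij}\nabla_i\nabla_j+b^i\nabla_i+\partial_rm$ with $(a^{ij})>0$ and $\partial_rm>0$, so it is invertible. The degree is therefore $\pm1$, and a solution exists for $t=0$. It is smooth by elliptic regularity. \qed

\section{Proof of Theorem \ref{thm4}}\label{sec:6}
Now let $X=\Hn$. For a compact convex set $\Om$, let $W(\Om)$ be the invariant measure of the set of totally geodesic planes of codimension two that meet $\Om$. With a suitable normalization, the Gauss--Bonnet formula of Solanes \cite{So} states that
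\begin{equation}\label{solanes}
\K_\Om(X)=|\Sn|+W(\Om)
\end{equation}
for smooth convex bodies. Approximation from outside extends it to all compact convex sets. Integral geometry is also the source of uniqueness in \cite{BC}.

\begin{lem}\label{mono}
Let $\Om'\subsetneq\Om$ be convex sets with $\dim\Om\ge2$ and $\Om\setminus\Om'$ bounded. Then $\K_\Om-\K_{\Om'}$ has compact support, and for every sufficiently large closed ball $B$ about $o$,
\[
(\K_\Om-\K_{\Om'})(X)=W(\Om\cap B)-W(\Om'\cap B)>0 .
\]
\end{lem}
\begin{proof}
The equality follows from \eqref{solanes} and Lemma \ref{basic}(i). Choose $q\notin\Om'$ in the relative interior of $\Om\cap B$. Some hyperplane through $q$ misses $\Om'\cap B$ and does not contain $\Om$. Since $\dim\Om\ge2$, this hyperplane contains a plane of codimension two through $q$ that is transversal to $\Om$. All nearby planes meet $\Om\cap B$ and miss $\Om'\cap B$.
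\end{proof}

We also need a consequence of Lemma \ref{basic}(ii). Let $\Om_1,\Om_2\supset C$ be convex and $Z=\{\rho_{\Om_1}>\rho_{\Om_2}\}$. The set $\Om_1\cap\Om_2$ coincides with $\Om_2$ in $\pi^{-1}(Z)$ and with $\Om_1$ elsewhere. Hence, as measures,
\begin{equation}\label{comp}
\K_{\Om_1}-\K_{\Om_1\cap\Om_2}\le(\K_{\Om_1}-\K_{\Om_2})\big|_{\pi^{-1}(Z)} .
\end{equation}

\subsection{Necessity of \eqref{A}}
Let $o\in\operatorname{int}\Om$ and $\pinf\Om=\Lambda$, and let $\omega$ be convex with $\Lambda\subset\omega\ne\Sn$.

Suppose first that $\sigma(\omega^*)>0$, so that $\omega$ lies in an open hemisphere. Choose convex neighbourhoods $\omega_k$ in this hemisphere decreasing to $\omega$, with $\omega_k=\emptyset$ if $\omega=\emptyset$. Put $\Om_k=\{o\}\cup(\Om\cap\pi^{-1}(\omega_k))$. This set is convex and $\Om\setminus\Om_k$ is bounded. By Lemmas \ref{basic}(ii) and \ref{mono},
\[
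\mu_\Om(\Sn\setminus\omega_k)-\sigma(\omega_k^*)\ge(\K_\Om-\K_{\Om_k})(X)\ge c>0 .
\]
Here $c$ is the measure of the planes that meet a fixed small ball about $o$ and miss the closed half-space over the hemisphere. Since $\sigma(\omega_k^*)\to\sigma(\omega^*)$, we obtain \eqref{A}.

Suppose now that $\sigma(\omega^*)=0$. In the Klein model, $\omega\subset\{z\le0\}$ for some linear coordinate $z$. For small $t>0$ the set $\Om\cap\{z>t\}$ is nonempty and bounded in $\Hn$. The same two lemmas, applied to $\Om'=\Om\cap\{z\le t\}$, give $\mu_\Om(\Sn\setminus\omega)\ge\K_\Om(\{z>t\})>0$.

\subsection{Uniqueness in (i)}
We use dilations of the Poincar\'e ball $\mathbb B$ centred at $o$. They are the translations of the variable $\log\tanh(\rho/2)$ used for smooth closed hypersurfaces in \cite{LZ}.

Let $\Om_1$ and $\Om_2$ have the same $\Lambda$ and $\mu$, and suppose that $\Om_1\not\subset\Om_2$. Put $\Om_2^\lambda=\mathbb B\cap\lambda\Om_2$, with $\lambda>1$ so close to $1$ that $\Om_1\not\subset\Om_2^\lambda$. The dilation takes a half-space with $o$ in its interior either to all of $\mathbb B$ or to a metric neighbourhood of a half-space. Hence $\Om_2^\lambda$ is convex.

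Let $r_2:\Sn\to(0,1]$ be the Euclidean radial function of $\Om_2$. It is continuous, as one sees in the Klein model, and it equals $1$ on $\Lambda$. So the set
\[
Z=\{\rho_{\Om_1}>\rho_{\Om_2^\lambda}\}\subset\{\lambda r_2<1\}
\]
is relatively compact in $\Sn\setminus\Lambda$, and $\Om_1\setminus\Om_2^\lambda$ is bounded.

The dilation is conformal, with factor
\[
e^{\phi}=\frac{\lambda(1-|x|^2)}{1-\lambda^2|x|^2}
\]
for the hyperbolic metric. It maps normals of $\Om_2$ to normals of $\Om_2^\lambda$. Up to an isometry, it replaces the vertical part $\zeta$ of a tangent vector of $\Nor\Om_2$ by $\zeta+(\partial_\nu\phi)\xi$. Thus $\K_{\Om_2^\lambda}$ pulls back to the measure with density $\prod_i(\sin\alpha_i+\partial_\nu\phi\cos\alpha_i)$ on $\Nor\Om_2$.

Since $\phi$ increases with $|x|$ and $o\in\Om_2$, we have $\partial_\nu\phi\ge0$. The dilation preserves rays, so $\mu_{\Om_2^\lambda}(Z)\ge\mu(Z)$. Now \eqref{comp} gives $(\K_{\Om_1}-\K_{\Om_1\cap\Om_2^\lambda})(X)\le0$, contrary to Lemma \ref{mono}. Together with Theorem \ref{thm1} and the necessity of \eqref{V} and \eqref{A}, this proves (i).

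\subsection{Uniqueness in (ii)}
For a $\Gamma$-invariant convex set $\Om$ with $\pinf\Om=\Lambda$, let $T(\Om)$ be the mass of $\K_\Om$ in $X/\Gamma$. Recall that $\K_\Om(C)=0$. By assumption, $\Om\setminus C$ has relatively compact image in $X/\Gamma$. We claim that for two such sets
\begin{equation}\label{T}
\Om'\subsetneq\Om\quad\Longrightarrow\quad T(\Om')<T(\Om).
\end{equation}

The invariant convex sets between $\Om'$ and $\Om$ form a compact family, on which $T$ is continuous by Lemma \ref{basic}(iii). Let $\Om''$ be a minimizer and suppose that $\Om''\ne\Om'$. Then $d_{\Om'}$ attains a positive maximum on $\Om''$. Take a ball $B$ about a maximum point, so small that it misses $\Om'$ and its own translates. By Corollary \ref{far}, $\K_{\Om''}(B)>0$. Lemma \ref{cut} lets us remove a part of $\Om''\cap B$, and all its translates, while keeping convexity.

The set $\Om''$ strictly contains a complete geodesic, so $\dim\Om''\ge2$. By Lemma \ref{mono} the removal lowers $T$, a contradiction. So $\Om'$ is the only minimizer, and \eqref{T} holds.

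If $\Om_1$ and $\Om_2$ are invariant solutions for the same $\mu$, then \eqref{comp} gives $T(\Om_1)\le T(\Om_1\cap\Om_2)$. By \eqref{T}, $\Om_1\subset\Om_2$, and by symmetry $\Om_1=\Om_2$. \qed

\section{Proof of Theorem \ref{thm5}}\label{sec:7}
In Euclidean space the solutions come in families of dilates. We perturb the metric so that the total curvature is not monotone along one such family; compare \cite{De}.

Let $\varphi$ be a smooth function with $\varphi(0)=0$ and $\varphi'\ge1$, whose second derivative is a probability density supported near $z=1$. On $\mathbb R^3$, with $o=0$, consider the complete metrics
\[
g_\eps=dz^2+e^{2\eps\varphi(z)}(dx^2+dy^2).
\]
The plane with unit normal $\nu$ has sectional curvature
\begin{equation}\label{sec}
-\eps\varphi''(1-\nu_z^2)-\eps^2\varphi'^2 .
\end{equation}
For $\eps>0$ the metric is therefore pinched after a rescaling, which does not change curvature measures.

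Let $\Om_0$ be the ellipsoid of revolution with profile $r(z)=8\sqrt{1-(z-\frac12)^2}$, and let $e^{v_0}$ be its radial function. Write $\mathcal G_\eps(v)$ for the operator $\mathcal G[e^v]$ of Section \ref{sec:5} in the metric $g_\eps$. Then $\mathcal G_0(v_0+s)=f_0$ is independent of the constant $s$. The linearization of $\mathcal G_0$ at $v_0+s$ is elliptic and has no zeroth order term, so its kernel consists of the constants. Since $\int\mathcal G_0\,d\sigma\equiv4\pi$, its range consists of the functions of mean zero.

We apply the implicit function theorem, uniformly for $s\in[\log\frac43,\log4]$. For small $\eps$ it gives functions $v_{\eps,s}=v_0+s+O(\eps)$ in $C^{2,1/2}$ and constants $c_\eps(s)$, continuous in $s$, such that $v_{\eps,s}-v_0$ has mean $s$ and
\[
\mathcal G_\eps(v_{\eps,s})=f_0+c_\eps(s).
\]
These surfaces are smooth and uniformly convex. By the Gauss equation, the Gauss--Bonnet theorem and \eqref{sec},
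\[
4\pi c_\eps(s)=\eps P(s)+O(\eps^2),\qquad P(s)=\int_{\partial(e^s\Om_0)}\varphi''(z)(1-\nu_z^2)\,dA .
\]
As $\varphi''$ concentrates at $1$,
\[
P(s)\to\frac{2\pi r(z)}{z\sqrt{1+r'(z)^2}}\bigg|_{z=e^{-s}} .
\]
This limit equals $32\pi$ at $z=\frac12$. At $z=\frac14$ and $z=\frac34$ we have $r/|r'|=\frac{15}4$, so it is less than $30\pi$ and $10\pi$ respectively.

Fix $\varphi$ with $\varphi''$ sufficiently concentrated, and then a small $\eps>0$. The function $c_\eps$ is larger at $\log2$ than at both endpoints of the interval. Hence $c_\eps(s_1)=c_\eps(s_2)$ for some $s_1\ne s_2$. The two corresponding surfaces are different and solve \eqref{eq} with the same $f$. \qed

\end{document}
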